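\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\vp}{\varphi}
\newcommand{\da}{\dagger}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ZT}{Z_{\mathrm{T}}}
\newcommand{\ZU}{Z_{\mathrm{Uh}}}
\DeclareMathOperator{\End}{End}
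\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Compactness across the discriminant locus]{Compactness for the Hitchin-Simpson equations across the discriminant locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a compactness theorem for solutions to the Hitchin-Simpson equations on a closed K\"ahler manifold, in every rank and dimension, with no assumption on the spectral cover. Along a subsequence, the connections converge smoothly outside a complex analytic set. They also converge across the discriminant locus, in $L^p$ for every $p<2$, outside an analytic set of complex codimension at least two. This fails for $p=2$. The limit extends over the whole manifold as a reflexive sheaf with meromorphic Higgs fields.

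The main ingredient is a Morrey bound for $[\vp,\vp^{\da}]$ that is independent of the size of the Higgs field $\vp$.
\end{abstract}

\maketitle

\section{Introduction}

Taubes' compactness theorems for $\mathrm{SL}_2(\mathbb C)$ connections \cite{Ta1,Ta2} show that solutions with diverging Higgs fields have a renormalized limit outside a set of real codimension two. On a closed K\"ahler manifold $(X,\omega)$ of complex dimension $n$, the corresponding problem concerns the Hitchin-Simpson equations \cite{Hi1,Si1}. Let $(E,H)$ be a Hermitian bundle of rank $r$, let $A$ be a unitary connection, and let $\phi=\vp+\vp^{\da}$ with $\vp\in\Omega^{1,0}_X(\End E)$. The equations are
\begin{equation}\label{HS}
F_A^{0,2}=0,\quad \bpa_A\vp=0,\quad \vp\wedge\vp=0,\quad \ii\Lambda(F_A+[\vp,\vp^{\da}])=\gamma\,\mathrm{Id},
\end{equation}
where $\gamma$ is determined by the slope of $E$.

Consider solutions $(A_i,\phi_i)$ and put $r_i:=\|\phi_i\|_{L^2}$. If $r_i$ is bounded, Uhlenbeck compactness applies. Suppose $r_i\to\infty$, and put $\hat\phi_i:=r_i^{-1}\phi_i=\hat\vp_i+\hat\vp_i^{\da}$. Along a subsequence, the characteristic polynomials of $\hat\vp_i$ converge. Let $\ZT$ be the discriminant locus of their limit. Under the hypothesis $\ZT\neq X$, He \cite[Theorem 1.1]{He} proved that $(A_i,\hat\phi_i)$ subconverges smoothly outside $\ZT$ and a bubbling set $\ZU$ of Hausdorff codimension four. The limiting connection is Hermitian-Yang-Mills, and $\ZU$ is empty if $\deg E=\mathrm{ch}_2(E)\cdot[\omega]^{n-2}=0$. This theorem does not treat the case $\ZT=X$, and it gives no information on the connections at $\ZT$.

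More is known for rays $(\bpa_E,t\vp)$ over a Riemann surface. When $\vp$ has generically distinct eigenvalues, limits are described at the discriminant locus in \cite{MSWW,Mo,Fr,MS}. Sagman and Smillie \cite{SS} treat rays of arbitrary Higgs bundles on the complement of the points where eigenvalues collide. They find that a nilpotent Higgs field survives in the limit. For the Vafa-Witten equations on K\"ahler manifolds, Chen \cite{Ch} obtains a reflexive limit and an analytic bubbling set when the spectral covers are bounded. For unbounded spectral covers, he describes the renormalized Higgs fields away from the discriminant locus.

\subsection{Main Result}
Our main result applies to every unbounded sequence, and the convergence continues through the discriminant locus.

\begin{theorem}\label{main}
Let $(A_i,\phi_i)$ be solutions to \eqref{HS} on $(E,H)$ with $r_i\to\infty$. After passing to a subsequence, there exist closed complex analytic subsets $Z\subsetneq X$ and $\Sigma\subset X$ with $\operatorname{codim}_{\mathbb C}\Sigma\geq2$, a smooth Hermitian bundle $(E_\infty,H_\infty)$ over $X\setminus\Sigma$, and smooth isometries $E_\infty\to E$ over an exhaustion of $X\setminus\Sigma$, for which the following hold.
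\begin{itemize}
\item[(i)] $(A_i,\hat\phi_i)$ converges in $\MC^\infty_{\loc}(X\setminus(Z\cup\Sigma))$ to a pair $(A_\infty,\phi_\infty=\vp_\infty+\vp_\infty^{\da})$ with $\|\phi_\infty\|_{L^2}=1$. Moreover,
\[
A_i\to A_\infty\quad\text{in }L^p_{\loc}(X\setminus\Sigma)\text{ for every }1\le p<2,
\]
and $\hat\phi_i\to\phi_\infty$ in $L^p_{\loc}(X\setminus\Sigma)$ for every $p<\infty$.
\item[(ii)] Over $X\setminus(Z\cup\Sigma)$ there is a second Higgs field $\psi_\infty$ such that $(A_\infty,\psi_\infty+\psi_\infty^{\da})$ solves \eqref{HS}, and
\[
d_{A_\infty}\vp_\infty=0,\qquad [\vp_\infty,\vp_\infty^{\da}]=[\vp_\infty,\psi_\infty]=[\vp_\infty,\psi_\infty^{\da}]=0 .
\]
\item[(iii)] The holomorphic bundle defined by $\bpa_{A_\infty}$ over $X\setminus(Z\cup\Sigma)$ extends to a coherent reflexive sheaf $\ME_\infty$ on $X$, locally free outside $\Sigma$. The fields $\vp_\infty$ and $\psi_\infty$ are meromorphic on $X$, with poles in $Z$. In local holomorphic frames of $\ME_\infty$, the limiting metric and its inverse are $O(\dist(\cdot,Z)^{-M})$ for some $M$.
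\item[(iv)] The bubbling set of the $A_i$ in $X\setminus Z$ is exactly $\Sigma\setminus Z$. As measures on $X$, we have $|F_{A_i}|\,dV\to|F_{A_\infty}|\,dV+\mathfrak m$, where $0\le\mathfrak m\le C\,\MH^{2n-2}|_Z$.
\item[(v)] If $\ZT\ne X$, then $Z=\ZT$, $\Sigma\subset Z$ and $\psi_\infty=0$. If $\deg E=\mathrm{ch}_2(E)\cdot[\omega]^{n-2}=0$, then $\Sigma\subset Z$.
\end{itemize}
\end{theorem}

Here $\MH^k$ denotes Hausdorff measure. The set $Z$ is determined by the spectral data of the sequence; see Lemma \ref{lemZ}. Part (v) recovers the convergence statements of \cite[Theorem 1.1(ii)]{He}, and shows that $\ZU$ is empty there for all Chern classes.

The examples of Section \ref{secex} show that (i) fails for $p=2$. They also show that $A_\infty$ need not be Hermitian-Yang-Mills, and that $\psi_\infty$ can have poles of arbitrarily high order. Thus wild harmonic bundles occur as limits.

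We do not address the dependence of the limit on the subsequence. We also claim no rate of convergence. None holds for general sequences, as one sees from sums of flat line bundles with slowly converging holonomy. What decays exponentially is the coupling between distant eigenvalues (Proposition \ref{local}).

\subsection{A Priori Estimates}
Theorem \ref{main} rests on the following estimates, which hold on all of $X$.

\begin{theorem}\label{apriori}
Every solution to \eqref{HS} satisfies:
\begin{itemize}
\item[(i)] $\int_{B_\rho(x)}|[\vp,\vp^{\da}]|\le C\rho^{2n-2}$ for all $x\in X$ and $\rho>0$;
\item[(ii)] $\|F_A\|_{L^1(X)}\le C_E$;
\item[(iii)] $\|[\vp,\vp^{\da}]\|_{L^p(X)}\le C(1+\|\phi\|_{L^2})^{\frac{2r}{r+1}(1-\frac1p)}$ for $1\le p\le\infty$.
\end{itemize}
Here $C$ depends only on $(X,\omega)$ and $r$, and $C_E$ depends also on the Chern classes of $E$. The exponent in (iii) is optimal for all $r\geq2$ and all $p$.
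\end{theorem}

To prove (i), we dominate $|[\vp,\vp^{\da}]|$ by the Laplacian of a function of bounded mean oscillation. Given (i), we disregard the Higgs field and run Donaldson's heat flow for unit time. The use of this flow to regularize a metric goes back to Bando and Siu \cite{BS}. The new metrics satisfy the hypotheses of Uhlenbeck compactness on all of $X$, and their distance from the old ones grows only logarithmically at $Z$.

\medskip
\textbf{Conventions.} $X$ is connected. The positive constants $C,c$ may change from line to line. Before Section \ref{seccpt} they depend only on $(X,\omega)$ and $r$, unless we say otherwise. We write $f\asymp g$ if $cg\le f\le Cg$. We fix $\rho_0\le1$ so that balls of radius $10\rho_0$ are convex and lie in coordinate charts. We put $\square:=\ii\Lambda\pa\bpa$, so that subharmonic functions satisfy $\square f\geq0$.

\section{The Hitchin-Simpson Equations and Commuting Matrices}

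In this section, we recall the Bochner formula and prove the linear algebra estimates used later.

\subsection{Useful Identities}
In a unitary coframe, write $\vp=\sum_\alpha\vp_\alpha\theta^\alpha$. We regard $\vp$ as the tuple of commuting matrices $(\vp_\alpha)$. Commutators of tuples are taken componentwise, and matrices carry the Hilbert-Schmidt norm. Thus $|[\vp,\vp^{\da}]|^2=\sum_{\alpha,\beta}|[\vp_\alpha,\vp_\beta^{\da}]|^2$. By \eqref{HS},
\[
\mu:=\textstyle\sum_\alpha[\vp_\alpha,\vp_\alpha^{\da}]=\gamma\,\mathrm{Id}-\ii\Lambda F_A .
\]

\begin{lemma}\label{bochner}
Let $\sigma$ be a local holomorphic section of a tensor bundle formed from $\End E$ and $\Omega_X^{1,0}$. Suppose that every $\vp_\alpha$ annihilates $\sigma$. Then
\[
\square|\sigma|^2\geq|\pa_A\sigma|^2+|\vp^{\da}\cdot\sigma|^2-C|\sigma|^2,\qquad
\square\log|\sigma|^2\geq\frac{|\vp^{\da}\cdot\sigma|^2}{|\sigma|^2}-C .
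\]
For sections of $\End E$, the first formula is an equality with $C=0$.
\end{lemma}

\begin{proof}
Up to the curvature of $X$, we have $\square|\sigma|^2=|\pa_A\sigma|^2+\langle\mu\cdot\sigma,\sigma\rangle$, and $\langle\mu\cdot\sigma,\sigma\rangle=|\vp^{\da}\cdot\sigma|^2-|\vp\cdot\sigma|^2$. The second inequality follows from the first by Cauchy-Schwarz.
\end{proof}

We also use the $L^\infty$ estimate \cite[Section 4.2]{He} and Simpson's energy identity \cite[Proposition 3.4]{Si1}, which give
\begin{equation}\label{energy}
\sup_X|\vp|\le C\|\phi\|_{L^2},\qquad \|F_A+[\vp,\vp^{\da}]\|_{L^2}+\|\pa_A\vp\|_{L^2}\le C_E .
\end{equation}
If $\deg E=\mathrm{ch}_2(E)\cdot[\omega]^{n-2}=0$, the energy identity gives $F_A=-[\vp,\vp^{\da}]$.

\subsection{Estimates for Commuting Matrices}
We now work at one point. Choose an orthonormal basis in which all $\vp_\alpha$ are upper triangular. The diagonal entries are the eigenvalues $\lam_1,\dots,\lam_r\in\mathbb C^n$. Write $\sigma^u$ for the strictly upper triangular part of $\sigma$, and put
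\[
\nu:=|\vp^u|=\big(|\vp|^2-\textstyle\sum_a|\lam_a|^2\big)^{1/2}.
\]
Let $S$ be a nonempty proper subset of the spectrum. Denote by $g_S$ its distance from the rest of the spectrum, and by $\pi_S$ its spectral projection. This projection is a polynomial in the $\vp_\alpha$, so it is upper triangular. Put
\[
\ep_S:=|\pi_S-\pi_S^{\da}|=\sqrt2\,|\pi_S^u| .
\]
The estimates in the next lemma are variants of those in \cite{Si2,Mo}.

\begin{lemma}\label{linalg}
\begin{itemize}
\item[(i)] Any tuple $\psi$ of upper triangular matrices satisfies $|\psi^u|^2\le C|[\psi,\psi^{\da}]|$.
\item[(ii)] $|\pi_S|\le C(1+\nu/g_S)^{r-1}$.
\item[(iii)] If $\nu\le Kg_S$, then $g_S\ep_S\le C_K\nu$ and $g_S\ep_S\le C_K|[\vp^{\da},\pi_S]|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the first $j$ basis vectors. Then $\Tr(\Pi[\psi_\alpha,\psi_\alpha^{\da}])=|\Pi\psi_\alpha(1-\Pi)|^2$. Summing over $j$ and $\alpha$ gives (i).

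Choose a unit vector $\xi\in\mathbb C^n$ with $|\xi\cdot(\lam_a-\lam_b)|\geq c|\lam_a-\lam_b|$ for all $a,b$. This is possible because the unit vectors violating one such inequality have measure $O(c^2)$. Put $\vp_\xi=\sum\xi_\alpha\vp_\alpha$. Let $\Gamma$ be the boundary of the union of the discs of radius $cg_S/2$ about the points $\xi\cdot\lam$ with $\lam\in S$. Then
\[
\pi_S=\frac1{2\pi\ii}\oint_\Gamma R(z)\,dz,\qquad R(z):=(z-\vp_\xi)^{-1}=\sum_{j=0}^{r-1}(R_0\vp_\xi^u)^jR_0,
\]
where $R_0$ is the resolvent of the diagonal part of $\vp_\xi$. The length of $\Gamma$ is at most $Cg_S$, and $|R_0|\le C/g_S$ on $\Gamma$. The term $j=0$ gives the diagonal part of $\pi_S$. This proves (ii) and the first inequality in (iii).

Since $[R,\pi_S^{\da}]=R[\vp_\xi,\pi_S^{\da}]R$, we also get $g_S|[\pi_S,\pi_S^{\da}]|\le C_K|[\vp^{\da},\pi_S]|$. In an orthogonal splitting we have $\pi_S=\left(\begin{smallmatrix}1&\chi\\0&0\end{smallmatrix}\right)$. The off-diagonal blocks of $[\pi_S,\pi_S^{\da}]$ are then $-\chi$ and $-\chi^{\da}$, so $|[\pi_S,\pi_S^{\da}]|\geq\ep_S$.
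\end{proof}

Define
\[
q:=\max\{|[\vp^{\da},\sigma]|:\ [\vp,\sigma]=0,\ |\sigma|=1\},\qquad
J_S:=\frac{|[\vp^{\da},\pi_S]|^2}{|\pi_S|\,\ep_S},
\]
with $J_S:=0$ if $\ep_S=0$. The denominator $\ep_S$ makes $J_S$ vanish only to first order at normal tuples, as $[\vp,\vp^{\da}]$ does.

\begin{proposition}\label{commutator}
For every $\rho>0$,
\[
|[\vp,\vp^{\da}]|\le C\Big(q^2+\rho^{-2}+\sum_{S:\,g_S>1/\rho}J_S\Big).
\]
\end{proposition}

\begin{proof}
Take a spanning tree of minimal length on the spectrum, with a root $\lam$. For an edge $e$, let $S_e$ be the set of vertices that $e$ separates from the root. Let $d_e\in\mathbb C^n$ be the vector of $e$, pointing into $S_e$. Minimality gives $g_{S_e}=|d_e|$. For $t>0$ with $t\geq\nu$, define $\psi$ by
\[
\vp=\lam\,\mathrm{Id}+\sum_{|d_e|>t}d_e\pi_{S_e}+\psi .
\]
Each diagonal entry of $\psi$ is a sum of omitted vectors $d_e$. Also $|d_e|\,|\pi_{S_e}^u|\le C\nu$ for the retained edges, by Lemma \ref{linalg}. Hence $|\psi|\le Ct$. Moreover, $\psi$ commutes with $\vp$ and with each $\pi_{S_e}$. All sums below run over the retained edges.

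We first show that $\nu\le Cq$. Assume $\nu>0$ and take $t=\nu$. Lemma \ref{linalg} gives $|\pi_{S_e}|\le C$ and $|d_e|\ep_{S_e}\le Cq$. Since $[\pi_{S_e}^{\da},\psi]=[\pi_{S_e}^{\da}-\pi_{S_e},\psi]$, we have
\[
|[\psi^{\da},\psi]|\le|[\vp^{\da},\psi]|+C|\psi|\sum|d_e|\ep_{S_e}\le Cq\nu .
\]
Therefore $\nu\le|\psi^u|+\sum|d_e|\ep_{S_e}\le C\sqrt{q\nu}+Cq$, which gives $\nu\le Cq$.

Now take $t=\nu+\rho^{-1}$. By Lemma \ref{linalg}, $|d_e|\,|[\vp^{\da},\pi_{S_e}]|\le CJ_{S_e}$. (If $\ep_{S_e}=0$, both sides vanish.) So
\[
|[\vp^{\da},\vp]|\le\sum|d_e|\,|[\vp^{\da},\pi_{S_e}]|+q|\psi|\le C\sum J_{S_e}+Cq(\nu+\rho^{-1}).\qedhere
\]
\end{proof}

\section{The Spectral Data and Local Estimates for Projections}

In this section, we bound $\nu$ and $[\vp,\vp^{\da}]$ pointwise in terms of the spectral data. The differences of eigenvalues may have many different orders of magnitude.

\subsection{Differences of Eigenvalues}
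Put $m=r^2$, and let $\delta_1\geq\dots\geq\delta_m=0$ be the numbers $|\lam_a-\lam_b|$ for $1\le a,b\le r$. The characteristic polynomial of $\ad\vp$ is
\[
\prod_{a,b}(\tau+\lam_a-\lam_b)=\sum_{k=0}^me_k\tau^{m-k},\qquad e_k\in H^0(\Sym^k\Omega^{1,0}_X),\quad e_0=1 .
\]
For $R>0$, define
\[
P_R:=(R^{-k}e_k)_{0\le k\le m}\in\mathcal V:=\bigoplus_{k=0}^mH^0(\Sym^k\Omega_X^{1,0}).
\]
The space $\mathcal V$ is finite dimensional, and we give it the $L^2$ norm $\|\cdot\|$. The norm of a product of $m$ linear forms is comparable to the product of their norms. Hence, pointwise,
\begin{equation}\label{PR}
|P_R|\asymp\prod_{j=1}^m\max(1,\delta_j/R).
\end{equation}

\begin{lemma}\label{newton}
Suppose $M^{-1}\le|P_R(y)|/|P_R(x)|\le M$ for all $R\geq R_0$. Then for each $j$, the numbers $\max(\delta_j(x),R_0)$ and $\max(\delta_j(y),R_0)$ differ by a factor of at most $CM^2$.
\end{lemma}

\begin{proof}
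Use \eqref{PR} and the identity
\[
\prod_{j\le k}\max(\delta_j,R_0)=\min_{R\geq R_0}R^k\prod_{j=1}^m\max(1,\delta_j/R),
\]
in which the minimum is attained at $R=\max(\delta_k,R_0)$.
\end{proof}

\begin{lemma}\label{psh}
For $0\neq P\in\mathcal V$, $p<\infty$, and concentric balls with $\rho\le\rho_0$,
\[
\int_{B_{2\rho}}\log\frac{\sup_{B_{4\rho}}|P|}{|P|}\le C\rho^{2n},\qquad
\Big\|\log\frac{|P|}{\|P\|}\Big\|_{L^p(X)}\le C_p .
\]
\end{lemma}

\begin{proof}
Normalize $\|P\|=1$. In a chart, $\log|P|$ differs by a bounded amount from a plurisubharmonic function $v$. The supremum $v^*(t)$ of $v$ over the coordinate ball of radius $e^t$ is convex and increasing in $t$. By compactness of the unit sphere of $\mathcal V$, we have $v^*(t_0)-v^*(t_0-1)\le C$ at a fixed scale $t_0$. Convexity gives the same bound at all smaller scales. So there is $y\in\overline{B}_\rho$ with $v(y)\geq\sup_{B_{4\rho}}v-C$. The mean value inequality on $B_{3\rho}(y)$, applied to $v-\sup_{B_{4\rho}}v\le0$, gives the first estimate. The second holds because a family of plurisubharmonic functions bounded in $L^1_{\loc}$ is bounded in every $L^p_{\loc}$ \cite[Chapter 4]{Ho2}.
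\end{proof}

\subsection{Estimates on Regular Balls}

\begin{definition}
A ball $B_\rho(x)$ with $\rho\le\rho_0$ is \emph{$K$-regular} if, for all $j$ and all $y\in B_\rho(x)$, the numbers $\max(\delta_j(y),\rho^{-1})$ and $\max(\delta_j(x),\rho^{-1})$ differ by a factor of at most $K$.
\end{definition}

Consider a $K$-regular ball, and rescale the metric so that $\rho=1$. In this subsection, constants may depend on $K$.

Divide the ordered list $\max(\delta_j(x),1)$ into bands, by cutting wherever the ratio of consecutive terms exceeds $4K^2$. Let $t_0>\dots>t_N=1$ be the minima of the bands, and let $\bar t_l\le Ct_l$ be their maxima. At every point of the ball and for $l\geq1$, each distance $|\lam_a-\lam_b|$ is either at most $K\bar t_l$ or at least $t_{l-1}/K>4K\bar t_l$.

Hence $|\lam_a-\lam_b|\le K\bar t_l$ is an equivalence relation, and its classes vary continuously. The ball is simply connected, so we obtain nested partitions $\MP_0,\dots,\MP_N$ of the spectrum, with $\MP_0$ trivial, whose projections $\pi_S$ are holomorphic on the ball. Let $\lam_S:=\Tr(\vp\pi_S)/\operatorname{rank}\pi_S$, and put $\psi_l:=\vp-\sum_{S\in\MP_l}\lam_S\pi_S$. Then
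\begin{equation}\label{levels}
\vp=\frac{\Tr\vp}{r}\,\mathrm{Id}+\sum_{j=1}^l\sum_{S\in\MP_j}d_S\pi_S+\psi_l .
\end{equation}
Here $d_S=\lam_S-\lam_{S'}$, where $S'\in\MP_{j-1}$ contains $S$. For $S\in\MP_j$ we have $|d_S|\le Ct_{j-1}$ and $g_S\geq ct_{j-1}$. The eigenvalues of $\psi_l$ are at most $Ct_l$ in size.

The next proposition iterates the estimates of Simpson \cite{Si2} and Mochizuki \cite{Mo} through the bands. For a single band of large gaps on a disc, compare \cite[Theorem B]{SS}.

\begin{proposition}\label{local}
On the half ball, for $0\le l\le N$, we have
\begin{itemize}
\item[$(a_l)$] $\ep_S\le Ce^{-ct_{j-1}}$ for all $S\in\MP_j$ with $1\le j\le l$;
\item[$(b_l)$] $|\psi_l|+\nu\le Ct_l$.
\end{itemize}
Consequently, in the original metric, a $K$-regular ball $B_\rho(x)$ satisfies
\begin{equation}\label{pointwise}
\nu\le C\rho^{-1},\qquad|[\vp,\vp^{\da}]|\le C\rho^{-2}\qquad\text{on }B_{\rho/2}(x).
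\end{equation}
\end{proposition}

\begin{proof}
We argue by induction, shrinking the ball by a fixed amount at each step. Statement $(a_0)$ is empty. Let $d$ be the distance from $x$, and let $\rho'$ be the current radius.

Assume $(a_l)$. Then the terms of \eqref{levels} satisfy $\sum|d_S|\ep_S\le C$. Since $\psi_l$ commutes with each $\pi_S$, Lemma \ref{linalg}(i) gives
\[
|[\vp^{\da},\psi_l]|\geq|[\psi_l^{\da},\psi_l]|-C|\psi_l|\geq c|\psi_l|^2-Ct_l^2-C|\psi_l| .
\]
By Lemma \ref{bochner}, the function $f=|\psi_l|^2$ satisfies $\square f\geq cf^2$ wherever $f\geq Ct_l^2$. At a maximum point of $(\rho'^2-d^2)^2f$, we have $(\rho'^2-d^2)^2\square f\le Cf$. So this maximum is at most $Ct_l^2$, and $|\psi_l|\le Ct_l$ on a smaller ball. Taking strictly upper triangular parts in \eqref{levels} gives $\nu\le|\psi_l|+C$. This proves $(b_l)$.

Assume $(b_l)$ with $l<N$, and let $S\in\MP_{l+1}$. Then $\nu\le Cg_S$. By Lemmas \ref{linalg} and \ref{bochner}, the function $f=\ep_S^2=2|\pi_S|^2-2\operatorname{rank}\pi_S$ satisfies
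\[
f\le C,\qquad \square f\geq2|[\vp^{\da},\pi_S]|^2\geq ct_l^2f .
\]
For small $c'$, the function $Ce^{c't_l(d^2-\rho'^2)}$ is a supersolution of this inequality. The maximum principle gives $(a_{l+1})$.

Finally, put $Y_S=\pi_S-\pi_S^{\da}$. We have
\[
[\pi_S,\pi_{S'}^{\da}]=[Y_S,\pi_{S'}^{\da}]=-[\pi_S,Y_{S'}],\qquad[\pi_S,\psi_l^{\da}]=[Y_S,\psi_l^{\da}].
\]
Substitute \eqref{levels}, and in each commutator of two projections use the $Y$ of the coarser partition. We obtain
\begin{equation}\label{error}
[\vp,\vp^{\da}]-[\psi_l,\psi_l^{\da}]=\sum_{j=1}^l\sum_{S\in\MP_j}t_{j-1}^2\,\mathcal L_S(Y_S).
\end{equation}
Here $\mathcal L_S$ is linear, and its coefficients are polynomials in bounded holomorphic sections and their adjoints. The right side is bounded by $(a_l)$. Taking $l=N$ gives \eqref{pointwise}.
\end{proof}

\subsection{Pointwise Estimates}
Define
\begin{equation}\label{eta}
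\eta(x):=\inf_{R\geq1}\frac{|P_R(x)|}{\|P_R\|}\ \geq\ \min_{k:\,e_k\not\equiv0}\frac{|e_k(x)|}{\|e_k\|}.
\end{equation}
Then $\eta\le C$. By Lemma \ref{psh}, $\|\log\eta\|_{L^p}\le C_p$ for all $p<\infty$.

\begin{corollary}\label{scales}
\begin{itemize}
\item[(i)] If $\eta(x)>0$, then $B_{c\eta(x)}(x)$ is $C$-regular. On the half ball, $\nu\le C\eta(x)^{-1}$ and $|[\vp,\vp^{\da}]|\le C\eta(x)^{-2}$.
\item[(ii)] $\int_{B_{2\rho}}\log(2+\rho\nu)\le C\rho^{2n}$ for $\rho\le\rho_0$.
\item[(iii)] With $t=1+\|\phi\|_{L^2}$, we have $\nu^2+|[\vp,\vp^{\da}]|\le Ct^{2r/(r+1)}$ on $X$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $|\nabla P_R|\le C\|P_R\|$. So on $B_{c\eta(x)}(x)$, each $|P_R|$ with $R\geq1$ is within a factor $2$ of its value at $x$. Lemma \ref{newton} and \eqref{pointwise} give (i).

For $x\in B_{2\rho}$, put $\vartheta(x)=\min_{e_k\not\equiv0}|e_k(x)|/\sup_{B_{4\rho}}|e_k|$. By Cauchy's estimate, on $B_{c\rho\vartheta(x)}(x)$ each $|e_k|$ is within a factor $2$ of its value at $x$. The same is then true of each $|P_R|$, so this ball is $C$-regular. Hence $\rho\nu(x)\le C/\vartheta(x)$, and Lemma \ref{psh} gives (ii).

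By \eqref{energy}, the characteristic polynomial of $\vp/t$ has bounded holomorphic coefficients, so they are uniformly Lipschitz. Let $y\in B_\rho(x)$, and work in a chart. Choose a unit vector $\xi$ with $|\xi\cdot(\lam_a(x)-\lam_b(y))|\geq c|\lam_a(x)-\lam_b(y)|$ for all $a,b$. By Ostrowski's theorem on the H\"older continuity of roots, applied to $\vp_\xi/t$, the eigenvalues at $x$ and $y$ can be matched to within $Ct\rho^{1/r}$. For $\rho=\rho_0t^{-r/(r+1)}$ this gives $|\delta_j(y)-\delta_j(x)|\le C\rho^{-1}$. So $B_\rho(x)$ is $C$-regular, and (iii) follows.
\end{proof}

\section{The Morrey Estimate}

In this section, we prove the estimates of Theorem \ref{apriori}. The pointwise bound $C\eta^{-2}$ does not suffice, since it is not uniformly integrable along a divisor. Instead we show that each term in Proposition \ref{commutator} is dominated by a Laplacian. Fix $\rho\le\rho_0$.

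\subsection{The Centralizer Term}
Regard $T=\ad\vp$ as a map $\End E\to\End E\otimes\Omega^{1,0}_X$.

\begin{lemma}\label{w0}
The smooth function $w_0:=\log\det(1+\rho^2T^*T)$ satisfies
\[
\square w_0\geq q^2-C\rho^{-2},\qquad\big|w_0-2\log|P_{1/\rho}|\big|\le C\log(2+\rho\nu).
\]
\end{lemma}

\begin{proof}
The graph $\mathcal G$ of $\rho T$ is a holomorphic subbundle of $\End E\oplus(\End E\otimes\Omega_X^{1,0})$, preserved by each $\ad\vp_\alpha$. The bundle $\det\End E$ is canonically trivial. So the top exterior power of $\sigma\mapsto(\sigma,\rho T\sigma)$ is a holomorphic section $\zeta$ with $\log|\zeta|^2=w_0$. It is annihilated by $\vp_\alpha$, since $\Tr\ad\vp_\alpha=0$. For every unit vector $v\in\mathcal G$,
\[
|\vp_\alpha^{\da}\cdot\zeta|^2/|\zeta|^2\geq\dist(\vp_\alpha^{\da}\cdot v,\mathcal G)^2 .
\]
Take $v=(\sigma,0)$, where $\sigma$ attains the maximum defining $q$, and put $y_\alpha=[\vp_\alpha^{\da},\sigma]$. Since $T^*(\sigma\otimes\theta^\alpha)=y_\alpha$, the vector $(y_\alpha,-\rho^{-1}\sigma\otimes\theta^\alpha)$ is orthogonal to $\mathcal G$. Pairing $\vp_\alpha^{\da}\cdot v=(y_\alpha,0)$ with it gives
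\[
\dist(\vp_\alpha^{\da}\cdot v,\mathcal G)^2\geq\frac{|y_\alpha|^4}{|y_\alpha|^2+\rho^{-2}}\geq|y_\alpha|^2-\rho^{-2}.
\]
Summing over $\alpha$ and applying Lemma \ref{bochner} gives the first inequality.

The adjoint action of the diagonal part of $\vp$ has singular values $\delta_j$. By Weyl's inequality, the singular values of $T$ differ from these by at most $2\nu$. Now \eqref{PR} gives the second inequality.
\end{proof}

\subsection{The Projection Terms}
Let $X^\circ$ be the complement of the zero set of the last $e_k$ that is not identically zero. On $X^\circ$, the number of pairs $(a,b)$ with $\lam_a\neq\lam_b$ is constant. So the distinct eigenvalues are locally holomorphic 1-forms with constant multiplicities, and the $\pi_S$ are locally holomorphic.

The next lemma uses the classical plurisubharmonic exhaustion function of an affine quadric, here the quadric $\Tr(\pi^2)=\operatorname{rank}\pi_S$.

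\begin{lemma}\label{uS}
Let $k=\operatorname{rank}\pi_S$. The function $u_S:=\arccosh(|\pi_S|^2/k)$ satisfies $\square u_S\geq J_S$ in the sense of distributions.
\end{lemma}

\begin{proof}
Write $\pi=\pi_S$ and $f=|\pi|^2/k\geq1$. Since $\langle\pi,\pi^{\da}\rangle=\Tr(\pi^2)=k$ is constant, we have $\langle\pa_A\pi,\pi^{\da}\rangle=0$. So in $k\,\pa f=\langle\pa_A\pi,\pi\rangle$ we may replace $\pi$ by its component orthogonal to $\pi^{\da}$. This gives
\[
|\pa f|^2\le k^{-1}|\pa_A\pi|^2(f-f^{-1}).
\]
By Lemma \ref{bochner}, $k\,\square f=|\pa_A\pi|^2+|[\vp^{\da},\pi]|^2$. For $f_\ep=f+\ep$, we obtain
\[
\square\arccosh f_\ep=\frac{1}{\sqrt{f_\ep^2-1}}\Big(\square f-\frac{|\pa f|^2}{f_\ep-f_\ep^{-1}}\Big)\geq\frac{|[\vp^{\da},\pi]|^2}{k\sqrt{f_\ep^2-1}} .
\]
Now $k^2(f^2-1)=(|\pi|^2-k)(|\pi|^2+k)\le\ep_S^2|\pi|^2$. Let $\ep\to0$ and use monotone convergence.
\end{proof}

The function $u_S$ can be very large where $g_S$ is small, so we truncate it. Put
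\[
f_S:=\sum\log(\rho|\lam_a-\lam_b|),\qquad f_S^+:=\sum\log^+(\rho|\lam_a-\lam_b|),
\]
where the sums run over the indices $a,b$ with $\lam_a\in S$ and $\lam_b\notin S$. Both functions satisfy $\square\geq-C$. Define
\[
w_S:=\max(u_S+2rf_S,\ 2rf_S^+).
\]
Then $\square w_S+C$ is a positive measure. On the open set $\{g_S>1/\rho\}$ we have $f_S=f_S^+$, so $w_S=u_S+2rf_S$ there. Hence
\begin{equation}\label{wS1}
\square w_S\geq\mathbf 1_{\{g_S>1/\rho\}}J_S-C .
\end{equation}
By Lemma \ref{linalg}(ii), $u_S\le C\log(2+\rho\nu)+2r\log^+\frac1{\rho g_S}$. Also $\log^+\frac1{\rho g_S}\le f_S^+-f_S$. Therefore
\begin{equation}\label{wS2}
0\le w_S-2rf_S^+\le C\log(2+\rho\nu).
\end{equation}

\subsection{Proof of the Estimates}

\begin{proof}[Proof of Theorem \ref{apriori}]
Put $W=w_0+\sum_Sw_S$, summing over all nonempty proper subsets of the spectrum. This function is single valued on $X^\circ$. If there are $\ell\geq2$ distinct eigenvalues, each ordered pair of them is separated by $2^{\ell-2}$ sets $S$. So \eqref{PR} gives $\sum_Sf_S^+=2^{\ell-2}\log|P_{1/\rho}|+O(1)$. If $\ell=1$, the sum is empty. By Lemma \ref{w0} and \eqref{wS2}, there is a number $0<M\le C$ with
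\begin{equation}\label{osc}
\big|W-M\log|P_{1/\rho}|\big|\le C\log(2+\rho\nu).
\end{equation}
By Proposition \ref{commutator}, Lemma \ref{w0} and \eqref{wS1}, we have on $X^\circ$
\begin{equation}\label{key}
\square W\geq c\,|[\vp,\vp^{\da}]|-C\rho^{-2}.
\end{equation}
For a fixed solution, \eqref{osc} shows that $W$ is bounded. A proper analytic set is removable for bounded subharmonic functions, so \eqref{key} holds on $X$.

Let $0\le\chi\le1$ be supported in $B_{2\rho}$, equal to $1$ on $B_\rho$, with $|\square\chi|\le C\rho^{-2}$. Put $W_0=M\log\sup_{B_{4\rho}}|P_{1/\rho}|$. Testing \eqref{key} with $\chi$ gives
\[
\int_{B_\rho}|[\vp,\vp^{\da}]|\le C\rho^{2n-2}+C\rho^{-2}\int_{B_{2\rho}}|W-W_0|\le C\rho^{2n-2}.
\]
The last step uses \eqref{osc}, Lemma \ref{psh} and Corollary \ref{scales}(ii). This proves (i) for $\rho\le\rho_0$, and larger radii follow by covering.

Part (ii) follows from (i) and \eqref{energy}. Part (iii) follows by interpolating between (i) and Corollary \ref{scales}(iii). Its optimality is shown in Example \ref{ex1}.
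\end{proof}

\section{Compactness for Sequences of Solutions}\label{seccpt}

In this section, we prove Theorem \ref{main}. Constants may now depend on the Chern classes of $E$ and, once a sequence is fixed, on that sequence. They never depend on $i$.

\subsection{Regularization by the Heat Flow}
Given a solution, let $H'_t$ solve Donaldson's flow on the holomorphic bundle $(E,\bpa_A)$:
\[
(H_t')^{-1}\pa_tH_t'=-(\ii\Lambda F_{H_t'}-\gamma),\qquad H_0'=H .
\]
The flow exists for all time, and $(\pa_t-\square)|\ii\Lambda F_{H_t'}-\gamma|\le0$; see \cite{Do} and \cite[Section 6]{Si1}. Put $H'=H'_1$, let $A'$ be its Chern connection, and write $H=H'e^s$. Then $e^{s/2}:(E,H)\to(E,H')$ is an isometry. Define
\[
\beta:=e^{s/2}\circ d_A\circ e^{-s/2}-d_{A'} .
\]

\begin{proposition}\label{flow}
We have:
\begin{itemize}
\item[(i)] $|\Lambda F_{H'_t}|\le C$ for $t\in[\frac12,1]$, and $\|F_{A'}\|_{L^2}\le C$;
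\item[(ii)] $|s|\le C\log(2+\eta^{-1})$;
\item[(iii)] $\|\beta\|_{L^p(X)}\le C_p$ for every $p<2$.
\end{itemize}
\end{proposition}

\begin{proof}
By the maximum principle, $|\ii\Lambda F_{H'_t}-\gamma|\le e^{t\square}|\mu|$. For $t\le1$, the heat kernel is at most $Ct^{-n}e^{-c\dist^2/t}$. Summing Theorem \ref{apriori}(i) over dyadic annuli gives $e^{t\square}|\mu|\le C/t$.

Next, use Corollary \ref{scales}(i) on $B_{c\eta(x)}(x)$, and Theorem \ref{apriori}(i) on the dyadic annuli outside this ball. An annulus of radius $\rho$ contributes at most $Ct^{-n}e^{-c\rho^2/t}\rho^{2n-2}\le C\rho^{-2}$. So also $e^{t\square}|\mu|\le C\eta^{-2}$. Altogether,
\[
|\ii\Lambda F_{H'_t}-\gamma|\le\frac{C}{t+\eta^2}\qquad(0<t\le1).
\]
This gives the first claim in (i). The second follows by integrating the identity, valid for $n\geq2$,
\begin{equation}\label{CW}
\Tr(F\wedge F)\wedge\frac{\omega^{n-2}}{(n-2)!}=(|F|^2-|\Lambda F|^2)\,dV .
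\end{equation}
At each point, $|s|$ is the distance from $H$ to $H'$ in the symmetric space of Hermitian metrics. It is at most the length of the path $H'_t$, which gives (ii).

For (iii), we use the formula $F_A=F_{A'}+\bpa(e^{-s}\pa_{A'}e^s)$ as in \cite[Section 5]{Si1}. Take an $H'$-unitary eigenbasis of $s$ with eigenvalues $s_a$, and put $x_{ab}=s_b-s_a$. Then
\[
\tfrac12\square|s|^2=Q-\Tr\big(s\,\ii\Lambda(F_A-F_{A'})\big),\qquad Q:=\sum_{a,b}\frac{e^{x_{ab}}-1}{x_{ab}}|(\pa_{A'}s)_{ab}|^2 .
\]
The form $\beta^{1,0}=e^{-s/2}\pa_{A'}e^{s/2}$ has entries $x_{ab}^{-1}(e^{x_{ab}/2}-1)(\pa_{A'}s)_{ab}$. Since $\tanh(x/4)/x\le\frac14$, we get $|\beta^{1,0}|^2\le Q/4$.

Let $v=(1+|s|^2)^{1/2}$. Only the diagonal entries of $\pa_{A'}s$ contribute to $\pa v$, so $|\pa v|^2\le(1-v^{-2})Q$. Therefore
\[
\square v=v^{-1}\big(\tfrac12\square|s|^2-|\pa v|^2\big)\geq v^{-3}Q-|\mu|-C .
\]
Integrating gives $\int_Xv^{-3}|\beta|^2\le C$. By (ii) and the bound on $\log\eta$, the function $v$ is bounded in $L^p$ for every finite $p$. H\"older's inequality now gives (iii).
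\end{proof}

\subsection{Uhlenbeck Compactness for the Regularized Sequence}
We use the following known results.

\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] \textup{(Uhlenbeck \cite{Uh}; see \cite[Theorem 5.2]{UY} and \cite[Section 5.3]{He}.)} Fix $p>2n$. There is $\ep_0>0$ with the following property. Suppose that a sequence of integrable unitary connections has $|\Lambda F|\le C$ and $\rho^{4-2n}\int_{B_\rho(x)}|F|^2\le\ep_0$ on a ball $B_\rho(x)$ with $\rho\le\rho_1(C)$. Then, in suitable unitary gauges on a smaller ball, it is bounded in $L^p_1$.
\item[(ii)] \textup{(\cite[Proposition 1]{BS}.)} Suppose that a Hermitian metric $h$ on the trivial holomorphic bundle over a ball has $h$, $h^{-1}$ and $\Lambda F_h$ bounded. Then $h$ satisfies interior $\MC^{1,\alpha}$ estimates depending only on these bounds and the geometry.
\item[(iii)] \textup{(\cite[Theorem 2]{BS}.)} Let a Hermitian holomorphic bundle be defined outside a closed set of finite $\MH^{2n-4}$ measure, with $F\in L^2$ and $\Lambda F\in L^\infty$. Then it extends as a reflexive sheaf. Where this sheaf is locally free, the metric and its inverse are locally bounded and lie in $L^p_{2,\loc}$ for all $p<\infty$.
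\end{itemize}
\end{theorem}

We say that a sequence of metrics on holomorphic bundles is \emph{bounded near $x$} if, on a fixed ball about $x$, there are holomorphic frames in which the metrics and their inverses are uniformly bounded.

\begin{lemma}\label{frames}
Under the hypotheses of Theorem \ref{known}(i), the metrics are bounded near $x$.
\end{lemma}

\begin{proof}
Rescale a sufficiently small coordinate ball to the unit ball. In the gauges of Theorem \ref{known}(i), the holomorphic structure is then $\bpa+b$, with $\|b\|_{\MC^0}$ as small as we wish. H\"ormander's estimate $\|f\|\le C(\|\bpa f\|+\|\bpa^*f\|)$ for $(0,1)$-forms on the ball \cite{Ho1} persists for $\bpa+b$.

Let $(\sigma_a)$ be the unitary frame. The forms $b\sigma_a=(\bpa+b)\sigma_a$ are closed for $\bpa+b$. So we can solve $(\bpa+b)v_a=b\sigma_a$ with $v_a$ small in $L^2$. Interior elliptic estimates make $v_a$ small in $\MC^0$. The sections $\sigma_a-v_a$ form the required frame.
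\end{proof}

Now let $(A_i,\phi_i)$ be a sequence of solutions. Put $\ME_i=(E,\bpa_{A_i})$, and write $H_i$ for $H$ regarded as a metric on $\ME_i$. Let $H_i',A_i',s_i,\beta_i,\eta_i$ be the objects defined above.

\begin{proposition}\label{reglimit}
After passing to a subsequence, there is a closed analytic set $\Sigma\subset X$ of complex codimension at least two with the following properties.
\begin{itemize}
\item[(i)] If $x\notin\Sigma$, then $H_i'$ is bounded near $x$. If $x\in\Sigma$, then no subsequence is bounded near $x$.
\item[(ii)] Outside $\Sigma$, in local holomorphic frames, $(\ME_i,H_i')$ converges smoothly to a Hermitian holomorphic bundle $(\ME_\infty,H'_\infty)$. This bundle extends as in Theorem \ref{known}(iii).
\end{itemize}
\end{proposition}

\begin{proof}
Pass to a subsequence with $|F_{A_i'}|^2dV\to\mathfrak n$ as measures. Define
\[
\Sigma:=\{x:\ \mathfrak n(\overline B_\rho(x))\geq\ep_0\rho^{2n-4}\text{ for all }\rho\le\rho_1\}.
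\]
This set is closed. It is empty if $n=1$, and otherwise $\MH^{2n-4}(\Sigma)<\infty$ by the Vitali covering lemma. By Lemma \ref{frames}, $H_i'$ is bounded near each $x\notin\Sigma$.

Suppose that $H'_i$ is bounded near $x$ along some subsequence. By Proposition \ref{flow}(i), the metrics $H'_{i,t}$ with $t\in[\frac12,1]$ are bounded in the same frames. By Theorem \ref{known}(ii), their spatial gradients are bounded. In these frames the flow is a semilinear heat equation, so parabolic regularity bounds $H_i'$ in every $\MC^k$. In particular the curvature is bounded near $x$, and $x\notin\Sigma$. This proves (i).

The transition functions between such frames are bounded and holomorphic. A diagonal argument gives the limit in (ii), and Theorem \ref{known}(iii) extends it.

It remains to show that $\Sigma$ is analytic; compare Tian \cite{Ti}. We may assume $n\geq2$. Let $X'=X\setminus\Sing\ME_\infty$, and let $F_\infty$ be the curvature of $H'_\infty$. On $X'$ it lies in $L^p_{\loc}$ for all $p<\infty$. Passing to a subsequence, define on $X'$ the current
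\[
\Theta:=\lim_i\Tr(F_{A_i'}\wedge F_{A_i'})-\Tr(F_\infty\wedge F_\infty).
\]
It is closed, of type $(2,2)$ and of finite mass, and it is supported in $\Sigma$. The functions $|\Lambda F_{A_i'}|$ are uniformly bounded, so \eqref{CW} gives $\Theta\wedge\omega^{n-2}/(n-2)!=\mathfrak n|_\Sigma$.

A normal $k$-current concentrated on a set of finite $\MH^k$ measure is rectifiable, with real multiplicity \cite[Section 8]{AK}. So $\Theta$ is rectifiable. Its type forces its tangent planes to be complex, and $\mathfrak n|_\Sigma\geq0$ then shows that $\Theta$ is positive.

We have $\mathfrak n=|F_\infty|^2dV+\mathfrak n|_\Sigma$, and $\rho^{4-2n}\int_{B_\rho(x)}|F_\infty|^2\to0$ for $x\in X'$. So the Lelong number of $\Theta$ is at least $c\ep_0$ at every point of $\Sigma\cap X'$, and it vanishes elsewhere. By Siu's theorem \cite{Siu}, $\Sigma\cap X'$ is analytic in $X'$. It has pure dimension $n-2$, because it is the support of the rectifiable current $\Theta$ and has finite $\MH^{2n-4}$ measure.

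The analytic set $\Sing\ME_\infty\subset\Sigma$ has dimension at most $n-3$. By the Remmert-Stein theorem, $\Sigma=\overline{\Sigma\cap X'}\cup\Sing\ME_\infty$ is analytic in $X$.
\end{proof}

\subsection{The Singular Set of the Spectral Data}

\begin{lemma}\label{lemZ}
After passing to a subsequence, $\eta_i$ converges uniformly to a continuous function $\eta_\infty$. Its zero set $Z$ is a proper analytic subset of $X$, and $\eta_\infty\geq c\dist(\cdot,Z)^M$ for some $M$.

A point lies outside $Z$ if and only if it has a neighborhood on which each function $\max(1,\delta_{j,i})$ varies by a factor bounded independently of large $i$.
\end{lemma}

If $Z$ is empty, we read $\dist(\cdot,Z)$ as $1$.

\begin{proof}
Let $\mathcal K_i$ be the closure of $\{P_{R,i}/\|P_{R,i}\|:R\geq1\}$ in the unit sphere of $\mathcal V$. Pass to a subsequence such that $\mathcal K_i\to\mathcal K$ in the Hausdorff metric. We may also assume that, for each $k$, either $e_{k,i}\equiv0$ for all $i$, or $e_{k,i}/\|e_{k,i}\|\to\hat e_k$. In the first case put $\hat e_k=0$. Then $\eta_i\to\eta_\infty:=\min_{P\in\mathcal K}|P|$ uniformly.

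Each $P\in\mathcal K$ has the form $(c_k\hat e_k)_k$ with $c_k\geq0$. So $|P'|\geq\frac12|P|$ on $X$ for all $P'\in\mathcal K$ close to $P$. By compactness, there are finitely many $P^{(j)}\in\mathcal K$ with $\eta_\infty\geq\frac12\min_j|P^{(j)}|$. Thus $Z$ is the union of their zero sets, and the {\L}ojasiewicz inequality gives the lower bound.

If $x\notin Z$, Lemma \ref{newton} gives the bounded variation near $x$. Conversely, suppose the variation is bounded on a neighborhood $U$ of $x$. By \eqref{PR}, $\sup_U|P_{R,i}|\le C|P_{R,i}(x)|$ for all $R\geq1$. Since $\sup_U|\cdot|$ is a norm on $\mathcal V$, we get $\eta_i(x)\geq c$.
\end{proof}

\subsection{Compactness for Unbounded Sequences}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Sigma$ and $\ME_\infty$ from Proposition \ref{reglimit}, and $Z$ from Lemma \ref{lemZ}. We pass to further subsequences without comment.

\textbf{Step 1: The residual Higgs field.}
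Fix $x_0\notin Z$. We may assume that $\delta_{j,i}(x_0)\to\infty$ for $j\le j_0$, and that $\delta_{j,i}(x_0)$ is bounded for $j>j_0$. By Lemma \ref{newton},
\begin{equation}\label{ratio}
c\,\eta_i(x)^2\le\frac{\max(1,\delta_{j,i}(x))}{\max(1,\delta_{j,i}(x_0))}\le C\eta_i(x)^{-2}.
\end{equation}
So on each compact subset of $X\setminus Z$, the eigenvalues of $\vp_i$ fall into clusters $S$ of bounded diameter whose mutual distances tend to infinity. For large $i$, define there
\[
\psi_i:=\vp_i-\sum_S\lam_S\pi_S .
\]
This is a single valued holomorphic Higgs field.

By Corollary \ref{scales}(i), each $x\notin Z$ is the center of a fixed ball that is $C$-regular for all large $i$. On this ball, the clusters form one of the partitions $\MP_l$ of Proposition \ref{local}. Here $t_l$ is bounded, and $t_{l-1}\to\infty$ if $l\geq1$. Hence, locally uniformly on $X\setminus Z$, the sections $\psi_i$, $\pi_S$ and $\Lambda F_{A_i}$ are bounded, and $\ep_S\to0$.

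\textbf{Step 2: Smooth convergence.}
Let $x\notin Z\cup\Sigma$. By Proposition \ref{flow}(ii), $H_i$ is bounded near $x$ in the frames of Proposition \ref{reglimit}. By Theorem \ref{known}(ii), it is bounded in $\MC^{1,\alpha}$. Bounded holomorphic sections are bounded in every $\MC^k$ in these frames.

Suppose that $H_i$ is bounded in $\MC^{k,\alpha}$, with $k\geq1$. For $S\in\MP_j$ and $1\le j\le l$, the section $Y_S$ is then bounded in $\MC^{k,\alpha}$, and it is $O(e^{-ct_{j-1}})$ in $\MC^0$. By interpolation, it is $O(e^{-c't_{j-1}})$ in $\MC^{k,\alpha'}$ for $\alpha'<\alpha$. Now \eqref{error} gives
\begin{equation}\label{decouple}
[\vp_i,\vp_i^{\da}]-[\psi_i,\psi_i^{\da}]\to0\quad\text{in }\MC^{k,\alpha'}.
\end{equation}
So $\mu_i$ is bounded in $\MC^{k,\alpha'}$. Schauder estimates for $\ii\Lambda\bpa(H_i^{-1}\pa H_i)=\gamma-\mu_i$ bound $H_i$ in $\MC^{k+1,\alpha'}$ on a smaller ball.

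By induction and a diagonal argument, $H_i$, $\psi_i$ and $\hat\vp_i$ converge smoothly on $X\setminus(Z\cup\Sigma)$ in the holomorphic frames. Call the limits $h_\infty=H'_\infty e^{s_\infty}$, $\psi_\infty$ and $\vp_\infty$.

By \eqref{decouple}, the Chern connection of $h_\infty$ and the field $\psi_\infty$ solve \eqref{HS}. Locally, the cluster projections converge to Hermitian projections $\pi_{S,\infty}$ commuting with $\psi_\infty$, and hence with $\psi_\infty^{\da}$. Since $\psi_i/r_i\to0$, the field $\vp_\infty$ is a combination of the $\pi_{S,\infty}$ with scalar 1-forms as coefficients. This gives the commutation relations in (ii). By \eqref{energy}, $\|d_{A_i}\hat\vp_i\|_{L^2}\le C/r_i$, so $d_{A_\infty}\vp_\infty=0$.

\textbf{Step 3: Convergence across $Z$.}
Let $(E_\infty,H_\infty)$ be the smooth Hermitian bundle underlying $(\ME_\infty,H'_\infty)$ over $X\setminus\Sigma$. Patch the frames of Proposition \ref{reglimit} with a partition of unity, and take the unitary part of the result. This gives smooth isometries $u_i:E_\infty\to(E,H_i')$ over an exhaustion of $X\setminus\Sigma$, whose matrices in these frames converge smoothly to the identity. In particular, $u_i^*A_i'$ converges smoothly on $X\setminus\Sigma$.

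The isometries of the theorem are $e^{-s_i/2}u_i$. They pull $A_i$ back to $u_i^*A_i'+u_i^*\beta_i$. We transport the limits of Step 2 to $E_\infty$ by $e^{s_\infty/2}$.

By Step 2, $u_i^*\beta_i$ converges smoothly outside $Z$. By Proposition \ref{flow}(iii), it is bounded in $L^p$ for every $p<2$. Since $Z$ has measure zero, it converges in $L^p_{\loc}(X\setminus\Sigma)$ for every $p<2$. The claims about $\hat\phi_i$ follow from \eqref{energy} and bounded convergence. This proves (i) and (ii).

\textbf{Step 4: Extension of the limit.}
Proposition \ref{flow}(ii) and Lemma \ref{lemZ} give $e^{|s_\infty|}\le C\dist(\cdot,Z)^{-M}$ for some $M$. With Theorem \ref{known}(iii), this proves the growth estimate for the metric.

The field $\vp_\infty$ is bounded for $h_\infty$. By \eqref{ratio}, the eigenvalues of $\psi_\infty$ are $O(\eta_\infty^{-2})$. By \eqref{levels} and Proposition \ref{local}, $|\psi_i^u|=\nu_i+o(1)$, and $\nu_i\le C\eta_i^{-1}$. So both fields are $O(\dist(\cdot,Z)^{-M'})$ for $H'_\infty$, for some integer $M'$.

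Let $f$ be a local holomorphic function vanishing on $Z$. Then $f^{M'}\vp_\infty$ and $f^{M'}\psi_\infty$ are locally bounded where $\ME_\infty$ is locally free, so they extend holomorphically there. They extend over $\Sing\ME_\infty$ by reflexivity. This proves (iii).

\textbf{Step 5: Concentration of curvature.}
The bubbling set consists of the points $x\notin Z$ with $\liminf_i\rho^{4-2n}\int_{B_\rho(x)}|F_{A_i}|^2\geq\ep_0$ for all small $\rho$. It lies in $\Sigma$, by Step 2. Conversely, let $x\notin Z$ lie outside the bubbling set. By Lemma \ref{frames}, a subsequence of $H_i$ is bounded near $x$. By Proposition \ref{flow}(ii), so is the corresponding subsequence of $H_i'$. Hence $x\notin\Sigma$.

By \eqref{energy}, $|F_{A_i}|-|[\vp_i,\vp_i^{\da}]|$ is bounded in $L^2$. So the weak limits of $|F_{A_i}|\,dV$ and $|[\vp_i,\vp_i^{\da}]|\,dV$ have the same restriction $\mathfrak m$ to the null set $Z\cup\Sigma$. Theorem \ref{apriori}(i) gives $\mathfrak m(B_\rho)\le C\rho^{2n-2}$ for all balls, so $\mathfrak m\le C\MH^{2n-2}$. Since $\MH^{2n-2}(\Sigma)=0$, this proves (iv).

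\textbf{Step 6: The special cases.}
If $\deg E=\mathrm{ch}_2(E)\cdot[\omega]^{n-2}=0$, then $F_{A_i}=-[\vp_i,\vp_i^{\da}]$ is locally bounded outside $Z$. So $\Sigma\subset Z$, by Step 5.

Suppose $\ZT\neq X$. Near a point outside $\ZT$, we have $\delta_{j,i}\asymp r_i$ for $j\le r(r-1)$, and the other $\delta_{j,i}$ vanish. At a point of $\ZT$, we have $\delta_{r(r-1),i}=o(r_i)$. By Lemma \ref{lemZ}, $Z=\ZT$. Each cluster is a single simple eigenvalue, so $\psi_i=0$.

It remains to show that $H_i'$ is bounded near each $x\notin Z$. On a ball about $x$, choose holomorphic generators $\sigma_a$ of the eigenlines, with dual frame $\sigma^a$. Fix $a$, and put $f=\log|\sigma_a|^2$ and $f'=\log|\sigma^a|^2$, using $H_i'$. The eigenprojections are bounded, so $0\le f+f'\le C$. We also have
\[
\square f\geq-C,\qquad\square f'\geq-C,\qquad\ii\pa\bpa f\geq-C|F_{A_i'}|\,\omega .
\]
Let $G$ be the harmonic function with the same boundary values as $f$. The maximum principle, applied to $f-G$ and to $f'+G$, gives $|f-G|\le C$.

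It follows that $\square f$ is bounded in $L^1_{\loc}$. The third inequality above then bounds $\pa\bpa f$ in $L^1_{\loc}$, so $\pa\bpa G$ is bounded as a distribution. This form is closed and primitive, hence harmonic. It is therefore bounded in every $\MC^k$ on a smaller ball. The local $\pa\bpa$-lemma gives a nonvanishing holomorphic function $u$ with $G-\log|u|^2$ bounded. Then $\sigma_a/u$ and $u\sigma^a$ are bounded. Doing this for each $a$ gives the required frames, and (v) follows.
\end{proof}

\section{Examples}\label{secex}

In this section, we show that the results above are sharp. Let $X$ be a Riemann surface of genus $g\geq2$, with canonical bundle $K_X$. The Hitchin section \cite{Hi2} provides a solution with any prescribed trace-free characteristic polynomial. Pulling back to products gives examples in every dimension.

\begin{example}\label{ex1}
Let $r\geq2$, and let $q_r\in H^0(K_X^r)$ have a simple zero at $x$. Take the solutions with characteristic polynomial $\lam^r-t^rq_r$, as $t\to\infty$. By Corollary \ref{scales}(iii), $\|\phi_t\|_{L^2}\asymp t$.

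Rescale about $x$ by $\rho=t^{-r/(r+1)}$. By the same corollary, the rescaled Higgs fields and curvatures are locally bounded. So every sequence subconverges smoothly to a solution on $\mathbb C$ with characteristic polynomial $\lam^r-az\,dz^r$, where $a\neq0$. At $z=0$ the limiting Higgs field is nilpotent. It is nonzero there, because its determinant has a simple zero. Hence it is not normal at $0$. Scaling back, we obtain for large $t$
\[
\|[\vp_t,\vp_t^{\da}]\|_{L^p}\geq c\rho^{-2+2/p}=c\,t^{\frac{2r}{r+1}(1-\frac1p)} .
\]
So the exponent in Theorem \ref{apriori}(iii) is optimal, and $F_A$ has no uniform $L^p$ bound for any $p>1$.

Now consider a limit given by Theorem \ref{main}. The eigenlines of $\vp_\infty$ are orthogonal and parallel, and a small circle about $x$ permutes them cyclically. So for each small $\ep$ and all large $i$, the holonomy of $A_i$ around $|z|=\ep$ is at distance at least $1$ from the identity. In any smooth unitary trivialization near $x$, this forces $\int_{|z|=\ep}|A_i|^2\geq c/\ep$. By Fatou's lemma, $\|A_i\|_{L^2}\to\infty$. Since $\Sigma$ is empty on a Riemann surface, Theorem \ref{main}(i) fails for $p=2$.
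\end{example}

\begin{example}\label{ex2}
Let $r=4$ and $0\neq q_2\in H^0(K_X^2)$. Let $q_4\in H^0(K_X^4)$ have simple zeros, none of them a zero of $q_2$. Take the solutions with characteristic polynomial
\[
\lam^4-t^2q_2\lam^2+t^2q_4 .
\]
Away from the zeros of $q_2$, the eigenvalues are $\pm t\sqrt{q_2}+o(1)$ and $\pm\sqrt{q_4/q_2}+o(1)$. Thus $\ZT=X$, while $Z\subset q_2^{-1}(0)$ by Lemma \ref{lemZ}. On the rank two bundle $\ker\vp_\infty$, the field $\psi_\infty$ has eigenvalues $\pm\sqrt{q_4/q_2}$.

At a zero of $q_4$, the field $\psi_\infty$ is nilpotent and nonzero, so $F_{A_\infty}\neq0$ there. Hence $A_\infty$ is not Hermitian-Yang-Mills, and $\psi_\infty$ cannot be omitted from Theorem \ref{main}(ii).

If $X$ is hyperelliptic, we can take $q_2$ to vanish to order $4g-4$ at a Weierstrass point. The eigenvalues of $\psi_\infty$ then have a pole of order $2g-2$. So the poles in Theorem \ref{main}(iii) do occur, and their order is not bounded in terms of the rank.
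\end{example}

\end{document}
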